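\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\buil}{\mathcal{B}}
\newcommand{\PS}{\mathcal{I}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\triv}{\mathbf{1}}

\begin{document}

\title[A subrepresentation theorem near the identity]{A subrepresentation theorem for reductive $p$-adic groups, near the identity}
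\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every irreducible representation of a connected reductive group over a nonarchimedean local field embeds, on a suitable compact open subgroup, in a finite sum of copies of a single minimal principal series.  For quasi-split groups in characteristic zero, two copies always suffice, while one need not.  Moreover, in characteristic zero we determine exactly when one representation embeds in another near the identity.  In particular, it embeds in a multiple of the other if and only if their wave front sets are nested.
\end{abstract}
\maketitle

\section{Introduction}

Every irreducible Harish-Chandra module of a real reductive group is a subquotient, and even a subrepresentation, of a minimal principal series \cite{HC54,CM}.  The principal series therefore bound the multiplicities of the $K$-types of all irreducible representations.  For a $p$-adic group, supercuspidal representations show that the theorem is false.  Nevertheless, Casselman found in 1973 that the restriction to $\GL(2,\RR)$ of an infinite-dimensional irreducible representation of $\GL(2,F)$ agrees with that of a principal series, apart from finitely many components \cite{Cas}.  Here $F$ is a nonarchimedean local field with integer ring $\RR$.  This raises the question of whether the principal series bound the branching of all representations of an arbitrary reductive $p$-adic group.

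In this paper, we prove that they do, provided that one restricts to a small enough subgroup.  Let $G$ be the group of $F$-points of a connected reductive group, let $P$ be a minimal parabolic subgroup, and let $\PS=C^\infty(P\backslash G)$ be the principal series induced, without normalization, from the trivial character.

\begin{theorem}\label{T:main}
Let $\pi$ be an irreducible admissible representation of $G$.
\begin{enumerate}[(a)]
\item There exist a compact open subgroup $K$ and an integer $m$ for which there is a $K$-equivariant embedding
\begin{equation}\label{E:main}
\Res_K\pi \hookrightarrow \Res_K \PS^{\oplus m}.
\end{equation}
\item If $F$ has characteristic zero and $G$ is quasi-split, then $K$ can be chosen so that \eqref{E:main} holds with $m=2$.
\item The unramified group $\SU(3)$, in odd residual characteristic, has a supercuspidal representation for which \eqref{E:main} with $m=1$ fails for every $K$.
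\end{enumerate}
\end{theorem}

Part (a) requires no hypothesis on the characteristic of $F$, on its residual characteristic or on the ramification of $G$, and $K$ is given explicitly in terms of the depth of $\pi$ (Theorem~\ref{T:explicit}).  Its content is that one value of $m$ serves for all of the $K$-types of $\pi$, which in general are infinite in number and have unbounded multiplicities.

Part (b) is a case of a general criterion.  When $F$ has characteristic zero, write $c_\orb(\pi)$ for the coefficient of the nilpotent orbit $\orb$ in the local character expansion of $\pi$.  The wave front set $\WF(\pi)$ is the closure of the union of the orbits whose coefficient is nonzero.

\begin{theorem}\label{T:order}
Suppose $F$ has characteristic zero, and let $\pi,\pi'$ be representations of $G$ of finite length.
\begin{enumerate}[(a)]
\item The representation $\pi$ embeds in $\pi'$ on some compact open subgroup if and only if $c_\orb(\pi')-c_\orb(\pi)>0$ for every orbit $\orb$ that is maximal among those for which this difference is nonzero.
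\item The representation $\pi$ embeds in a finite multiple of $\pi'$ on some compact open subgroup if and only if $\WF(\pi)\subset\WF(\pi')$.
\end{enumerate}
\end{theorem}

Thus inclusion of wave front sets is a statement about branching rules.  In any characteristic, we show that an embedding as in (b) exists as soon as the \emph{set} of $K$-types of $\pi$ is contained in that of $\pi'$ for some $K$ (Theorem~\ref{T:sets}).

For groups of type $A_1$, such comparisons can be read from the explicit branching rules in \cite{Sil,Cas,Han,Nev05,Nev13}.  For semisimple simply connected groups, Nevins proved that a depth-zero Deligne--Lusztig supercuspidal representation shares infinitely many components with a compatible principal series on a maximal compact subgroup \cite{Nev14}.  For inner forms of $\GL(n)$, Henniart and Vign\'eras, extending a theorem of Howe \cite{Howe74}, express $\Res_K\pi$ for small $K$ as an integer combination of the representations $\Res_K\Ind_Q^G\triv$ with $Q$ parabolic \cite[Theorem 1.1]{HV}.  Since these are subrepresentations of $\PS$, Theorem~\ref{T:main}(a) for such groups follows from their work.  No expression of this kind is available in general, even for $\SL(2)$.  Upper bounds for the multiplicity of a $K$-type in terms of its dimension are given in characteristic zero by Glazer, Gordon and Hendel \cite{GGH}.  Finally, the positivity of the leading coefficients of a true representation goes back to M\oe glin and Waldspurger \cite{MW}; what is new in Theorem~\ref{T:order}(a) is that positivity is sufficient.

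Our two main tools are independent of one another.  The first is a branching rule (Proposition~\ref{P:branch}), which writes a representation as a \emph{direct} sum of finite-dimensional subspaces indexed by facets of the Bruhat--Tits building.  It rests on the convexity property of filtration subgroups that underlies the resolutions of Schneider and Stuhler \cite{SS}, Vign\'eras \cite{Vig} and Meyer and Solleveld \cite{MS}, and on contraction towards a base point, as in Bestvina and Savin \cite{BS}.  A resolution yields an alternating sum, whereas to construct an embedding we need a formula without signs.  The second tool is an inequality between nilpotent orbital integrals that holds uniformly over all cosets of a lattice (Proposition~\ref{P:compare}).  We obtain it from the descent argument in the proof of Howe's finiteness theorem \cite{Howe74,HC99}, by keeping track of positivity.

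Some questions remain.  We do not prove Theorem~\ref{T:main}(b) in positive characteristic, and in characteristic zero we do not make its subgroup $K$ explicit.  It would also be interesting to identify the groups for which a single copy of $\PS$ always suffices.

After fixing notation in Section~\ref{S:notation}, we establish the branching rule in Section~\ref{S:branch} and deduce Theorem~\ref{T:main}(a) in Section~\ref{S:embed}.  We then specialize to characteristic zero, comparing orbital integrals in Section~\ref{S:orbital} and proving Theorems~\ref{T:order} and \ref{T:main}(b) in Section~\ref{S:zero}.  Section~\ref{S:su3} contains the example of $\SU(3)$, and Section~\ref{S:apps} gives applications to multiplicities and to spaces of fixed vectors.

\section{Notation and background}\label{S:notation}

Let $\varpi$ be a uniformizer of $F$, normalized to have valuation $1$, and let $q$ be the order of the residue field and $p$ its characteristic.  Representations are smooth and complex.  If $V$ is an admissible representation of $G$ and $\tau$ is an irreducible representation of a compact open subgroup $K$, set $m(\tau,V)=\dim\Hom_K(\tau,V)$.  This extends additively to \emph{virtual representations}, by which we mean integer combinations of representations of $G$ of finite length.

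We write $V\leq_K W$ if $\Res_KV$ embeds in $\Res_KW$; equivalently, $m(\tau,V)\leq m(\tau,W)$ for all $\tau$.  This relation persists when $K$ is replaced by a conjugate or by an open subgroup.  We abbreviate $W^{\oplus m}$ to $mW$.

\subsection{The building and its filtration subgroups}
Let $\buil$ be the reduced Bruhat--Tits building of $G$, with a $G$-invariant metric $d$.  It is a locally finite polysimplicial complex and a complete $\mathrm{CAT}(0)$ space, and any two of its points lie in an apartment.  Facets are relatively open, and there are finitely many $G$-orbits of them.

Fix for the moment a maximal split torus $S$, with centralizer $Z$, root system $\Phi$ and apartment $\mathcal{A}$.  Each affine root $\phi$ is an affine function on $\mathcal{A}$ with gradient in $\Phi$, and defines a compact subgroup $U_\phi$ of the corresponding root group.  For $x\in\mathcal{A}$ and $r>0$, the Moy--Prasad subgroup $G_{x,r}$ is generated by a subgroup $Z_r\subset Z$, independent of $x$, and by the $U_\phi$ with $\phi(x)\geq r$.  For $r\geq0$ we define $G_{x,r+}$ and $Z_{r+}$ by taking the union over all larger depths.  We use the following standard facts \cite{MP94,MP96,KP}; see also \cite[\S2.3]{Nie} for an account without any tameness hypothesis.

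\begin{enumerate}[(F1)]
\item The groups $G_{x,r}$ are compact and open, fix $x$, and form a basis of neighbourhoods of $1$.  We have $gG_{x,r}g^{-1}=G_{gx,r}$, and $G_{x,r}/G_{x,r+}$ is abelian for $r>0$.
\item Choose a positive system in $\Phi$, with corresponding minimal parabolic subgroup $ZN$ and opposite $ZN^-$.  For $r\geq0$,
$$
G_{x,r+}=(G_{x,r+}\cap N^-)\,Z_{r+}\,(G_{x,r+}\cap N).
$$
The outer factors are generated by the $U_\phi$ with $\phi(x)>r$ and with negative, respectively positive, gradient.  The stabilizer of $x$ in $N^-$ is generated by the $U_\phi$ with $\phi(x)\geq0$ and negative gradient.
\item If $r$ is a positive integer, then $G_{x,r}$ and $G_{x,r+}$ depend only on the facet $\sigma$ containing $x$, and we write them as $G_{\sigma,r}$ and $G_{\sigma,r+}$.  If $\sigma\subset\overline{\omega}$, then $G_{\sigma,r+}\subset G_{\omega,r+}\subset G_{\omega,r}\subset G_{\sigma,r}$.
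\end{enumerate}

We say that $V$ has \emph{depth at most $e$} if $V=\sum_{x\in\buil}V^{G_{x,e+}}$.  For irreducible representations this is the usual notion, and every finitely generated representation has depth at most $e$ for some $e$.

\subsection{The local character expansion}\label{SS:LCE}
In this subsection $F$ has characteristic zero.  Identify the Lie algebra $\g$ with its dual by a nondegenerate invariant symmetric form, and fix a nontrivial additive character $\psi$ of $F$.  Set $\widehat{f}(X)=\int_\g f(Y)\psi(\langle X,Y\rangle)\,dY$.  For a lattice $\Lambda$, let $\Lambda^\perp$ be its annihilator under $\psi(\langle\,,\rangle)$.

There are finitely many nilpotent $G$-orbits in $\g$, and we order them by the closure relation in the topology of $F$.  The $G$-orbits in the set of $F$-points of a geometric orbit are open and closed in that set.  Hence $\orb<\orb'$ implies $\dim\orb<\dim\orb'$.  Each nilpotent orbit is stable under multiplication by $(F^\times)^2$, and carries an invariant measure $\mu_\orb$.  This is a Radon measure on $\g$ \cite{RR}, it is positive on every open set meeting $\orb$, and
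\begin{equation}\label{E:homog}
\mu_\orb(t^2A)=|t|^{\dim\orb}\mu_\orb(A)\qquad(t\in F^\times).
\end{equation}
We normalize these measures as in \cite[I.8]{MW}.

\begin{theorem}[Howe, Harish-Chandra {\cite[Theorem 16.2]{HC99}}]
For each virtual representation $\Pi$ there are unique constants $c_\orb(\Pi)$ such that
\begin{equation}\label{E:LCE}
\operatorname{tr}\Pi(f\circ\log)=\sum_\orb c_\orb(\Pi)\,\mu_\orb(\widehat{f}\,)
\end{equation}
for all locally constant $f$ supported in a sufficiently small neighbourhood of $0$.
\end{theorem}

The \emph{support} of $\Pi$ is the set of orbits with $c_\orb(\Pi)\neq0$, and its maximal elements are the \emph{leading orbits} of $\Pi$.

Suppose $G$ is quasi-split and $\orb$ is regular.  Then for $\pi$ of finite length, $c_\orb(\pi)$ is the dimension of the space of Whittaker functionals on $\pi$ for the Whittaker datum attached to $\orb$ (\cite{MW}, and \cite{Var} when $p=2$).  This dimension is at most one when $\pi$ is irreducible \cite{Sha}, and it is one for $\PS$ \cite[\S1]{CS}.  Thus
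\begin{equation}\label{E:whit}
c_\orb(\PS)=1\quad\text{and}\quad c_\orb(\pi)\in\{0,1\}\qquad\text{($\orb$ regular, $\pi$ irreducible).}
\end{equation}

We also need Howe's Kirillov theory, in the form valid for all $p$ (\cite{Howe77}, \cite[Theorem 17.1]{HC99}).  Let $\Lambda$ be a sufficiently small scalar multiple of a given lattice.  Then $K=\exp(\Lambda)$ is a compact open subgroup normalized by the group $K'=\exp(\frac12\Lambda)$.  Moreover, there is a bijection $\mathbf{t}\leftrightarrow\Omega$ between the $K'$-orbits of irreducible representations of $K$ and the $K'$-orbits in $\g/\Lambda^\perp$ such that
\begin{equation}\label{E:kirillov}
\sum_{\tau\in\mathbf{t}}\dim(\tau)\operatorname{tr}\tau(\exp Y)=\sum_{X\in\Omega}\psi(\langle X,Y\rangle)\qquad(Y\in\Lambda).
\end{equation}

\section{A branching rule from the building}\label{S:branch}

In this section and the next, $F$ and $G$ are arbitrary.  Fix a point $o\in\buil$ and a positive integer $r$.  We begin with the convexity property mentioned in the introduction (\emph{cf.} \cite[I.3]{SS}, \cite{Vig}).

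\begin{lemma}\label{L:convex}
If $z$ lies on the geodesic $[x,y]$, then $G_{z,r+}\subset G_{x,r+}G_{y,r+}$.
\end{lemma}

\begin{proof}
Choose an apartment containing $x$ and $y$, and a positive system such that $\alpha(y-x)\geq0$ for all positive roots $\alpha$.  If $\phi$ has positive gradient then $\phi(y)\geq\phi(z)$, and otherwise $\phi(x)\geq\phi(z)$.  Thus in the factorization (F2) of $G_{z,r+}$, the first two factors lie in $G_{x,r+}$ and the third lies in $G_{y,r+}$.
\end{proof}

For a facet $\sigma$, let $x_\sigma$ be the unique point of the closed convex set $\overline{\sigma}$ nearest to $o$, and set $\delta(\sigma)=d(o,x_\sigma)$.

\begin{definition}
A facet $\sigma$ is \emph{critical} if $x_\sigma\in\sigma$.  In this case, let
$$
D(\sigma)=\{\omega\mid \sigma\subset\overline{\omega},\ \delta(\omega)<\delta(\sigma)\},
$$
and let $\Xi(\sigma)$ be the set of characters of $G_{\sigma,r}/G_{\sigma,r+}$ that are nontrivial on $G_{\omega,r+}$ for every $\omega\in D(\sigma)$.  For a representation $V$ of $G$, write $V[\sigma]$ for the sum of the eigenspaces of $G_{\sigma,r}$ in $V$ corresponding to the characters in $\Xi(\sigma)$.
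\end{definition}

\begin{proposition}\label{P:branch}
For any representation $V$ of $G$, the sum of the subspaces $V[\sigma]$ over the critical facets is direct.  It is equal to $V$ if $V$ has depth at most $r$.
\end{proposition}

\begin{proof}
Let $e_\sigma$ denote the operator of averaging over $G_{\sigma,r+}$.  For critical $\sigma$, let $\varepsilon_\sigma$ be the $G_{\sigma,r}$-equivariant projection of $V$ onto $V[\sigma]$.  Then $\varepsilon_\sigma=\varepsilon_\sigma e_\sigma$, and $\varepsilon_\sigma$ annihilates $V^{G_{\omega,r+}}$ for each $\omega\in D(\sigma)$.

Let $\sigma\neq\sigma'$ be critical, with $\delta(\sigma')\leq\delta(\sigma)$.  We claim that $\varepsilon_\sigma$ annihilates $V^{G_{\sigma',r+}}$.  The points $x_\sigma\in\sigma$ and $x_{\sigma'}\in\sigma'$ are distinct, and $d(o,\cdot)^2$ is strictly convex along geodesics.  Hence every interior point $z$ of $[x_\sigma,x_{\sigma'}]$ satisfies $d(o,z)<\delta(\sigma)$.  Take $z$ so close to $x_\sigma$ that the facet $\omega$ containing $z$ has $x_\sigma$ in its closure.  Then $\omega\in D(\sigma)$.  By Lemma~\ref{L:convex} and (F3),
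$$
G_{\omega,r+}=G_{\sigma,r+}\,(G_{\omega,r+}\cap G_{\sigma',r+}),
$$
and $G_{\sigma,r+}$ is normal in this group.  Therefore, if $v$ is fixed by $G_{\sigma',r+}$, then $e_\sigma v$ is fixed by $G_{\omega,r+}$.  It follows that $\varepsilon_\sigma v=\varepsilon_\sigma e_\sigma v=0$, as claimed.

Now suppose that a finite sum $\sum v_\sigma$, with $v_\sigma\in V[\sigma]$, is zero but has a nonzero term.  Choose $\sigma$ with $\delta(\sigma)$ maximal subject to $v_\sigma\neq0$.  Applying $\varepsilon_\sigma$ yields $v_\sigma=0$, a contradiction.  Thus the sum is direct.

Call this sum $V'$.  We show that $V^{G_{\sigma,r+}}\subset V'$ for every facet $\sigma$, by induction on $\delta(\sigma)$.  This is legitimate since only finitely many facets meet a bounded set.  The face $\sigma'$ of $\sigma$ containing $x_\sigma$ is critical and satisfies $\delta(\sigma')=\delta(\sigma)$, and $V^{G_{\sigma,r+}}\subset V^{G_{\sigma',r+}}$ by (F3).  So we may assume that $\sigma$ is critical.  Decomposing under the abelian group $G_{\sigma,r}/G_{\sigma,r+}$ gives
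$$
V^{G_{\sigma,r+}}=V[\sigma]+\sum_{\omega\in D(\sigma)}V^{G_{\omega,r+}},
$$
and the right side lies in $V'$ by the inductive hypothesis.
\end{proof}

Let $K$ be a compact open subgroup fixing $o$.  It permutes the critical facets, and $kV[\sigma]=V[k\sigma]$ for $k\in K$.  The stabilizer $K_\sigma$ of a critical facet $\sigma$ in $K$ fixes $x_\sigma$ and preserves $\Xi(\sigma)$.  Thus Proposition~\ref{P:branch} yields an embedding of representations of $K$
\begin{equation}\label{E:branch}
\bigoplus_{\sigma\in K\backslash\{\text{critical facets}\}}\Ind_{K_\sigma}^KV[\sigma]\hookrightarrow\Res_KV,
\end{equation}
which is an isomorphism when $V$ has depth at most $r$.

\section{Embeddings in arbitrary characteristic}\label{S:embed}

The groups that act on the summands $V[\sigma]$ are small when $K$ is small, however far $\sigma$ may be from $o$.  To state this precisely, let $h$ be the largest height of a root in $\Phi$, with $h=0$ if $\Phi$ is empty.

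\begin{lemma}\label{L:small}
Let $e\geq0$, let $r\geq(h+1)(e+1)$ and set $K=G_{o,r+}$.  For each $x\in\buil$ there exists $y\in\buil$ such that
$$
(K\cap\Stab_G(x))\,G_{x,r}\subset G_{y,e+}.
$$
\end{lemma}

\begin{proof}
Choose an apartment containing $o$ and $x$, and a positive system such that $\alpha(x-o)\geq0$ for all positive $\alpha$.  Then $Z_{r+}(K\cap N)\subset G_{x,r+}$.  So (F2) shows that the left side lies in the group generated by $N^-\cap\Stab_G(x)$ and $G_{x,r}$.

Define $y$ in this apartment by $\alpha(y-x)=-(e+1)$ for all simple roots $\alpha$.  If $\phi$ has negative gradient and $\phi(x)\geq0$, then $\phi(y)\geq e+1$.  If $\phi$ is any affine root with $\phi(x)\geq r$, then $\phi(y)\geq r-h(e+1)\geq e+1$.  Since also $Z_r\subset Z_{e+}$, all of the generators lie in $G_{y,e+}$.
\end{proof}

\begin{proposition}\label{P:embed}
Let $V,W$ be admissible representations of $G$, and let $r\geq(h+1)(e+1)$ be an integer such that $V$ has depth at most $r$.  Suppose that, for every $y\in\buil$, each irreducible representation of $G_{y,e+}$ occurring in $V$ also occurs in $W$.  Then
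$$
V\leq_KmW,\qquad\text{where }K=G_{o,r+}\text{ and }m=\max_{x\in\buil}\dim V^{G_{x,r+}}.
$$
\end{proposition}

\begin{proof}
The integer $m$ is finite because there are finitely many $G$-orbits of facets.  Let $\sigma$ be critical and set $H=K_\sigma G_{\sigma,r}$.  This is a compact open subgroup that preserves $V[\sigma]$ and $W[\sigma]$.

Let $\rho$ be an irreducible representation of $H$ occurring in $V[\sigma]$.  By Lemma~\ref{L:small}, $H$ lies in some $G_{y,e+}$.  Thus $\rho$ is a component of an irreducible representation of $G_{y,e+}$ occurring in $V$, and so $\rho$ occurs in $W$.  The restriction of $\rho$ to $G_{\sigma,r}$ is a sum of characters from $\Xi(\sigma)$, so every copy of $\rho$ in $W$ lies in $W[\sigma]$.

Since $\dim V[\sigma]\leq m$, it follows that $V[\sigma]$ embeds in $mW[\sigma]$ as a representation of $H$, and hence of $K_\sigma$.  Now induce to $K$ and sum over $\sigma$.  The map \eqref{E:branch} is an isomorphism for $V$ and an embedding for $W$, which gives the result.
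\end{proof}

\begin{theorem}\label{T:sets}
Let $V,W$ be admissible representations of $G$, with $V$ finitely generated.  The following are equivalent:
\begin{enumerate}[(a)]
\item $V\leq_KmW$ for some compact open subgroup $K$ and some integer $m$;
\item for some compact open subgroup $K_0$, every irreducible representation of $K_0$ occurring in $V$ occurs in $W$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b).  Conversely, the property in (b) passes to conjugates and to open subgroups of $K_0$.  Fix a chamber and a vertex $x$ of it.  Each $y\in\buil$ is conjugate to a point of the closed chamber, so by (F3), for every positive integer $e$, the group $G_{y,e+}$ is conjugate to a subgroup of $G_{x,e}$.  Choose $e$ such that $G_{x,e}\subset K_0$, and apply Proposition~\ref{P:embed} with $r$ large.
\end{proof}

We now verify the hypothesis of Proposition~\ref{P:embed} for the principal series, obtaining an explicit form of Theorem~\ref{T:main}(a).

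\begin{theorem}\label{T:explicit}
Let $V$ be an admissible representation of $G$ of depth at most $e$.  For every $o\in\buil$ and every integer $r\geq(h+1)(e+1)$, we have $V\leq_Km\PS$, with $K=G_{o,r+}$ and $m=\max_x\dim V^{G_{x,r+}}$.
\end{theorem}

\begin{proof}
Let $y\in\buil$, set $H=G_{y,e+}$, and let $\rho$ be an irreducible representation of $H$ occurring in $V$.  A nonzero $H$-map $V\to\rho$ is nonzero on $V^{G_{x,e+}}$ for some $x$.  Hence $\rho$ has a nonzero vector fixed by $H\cap G_{x,e+}$.

Choose an apartment containing $x$ and $y$, and a positive system such that $\alpha(x-y)\geq0$ for all positive $\alpha$.  Set $Q=ZN$.  Since the product map $N^-\times Z\times N\to G$ is injective, (F2) gives
$$
H\cap Q=Z_{e+}(H\cap N)\subset G_{x,e+}.
$$
Thus $\rho$ occurs in $\Ind_{H\cap Q}^H\triv$.  This is the space of locally constant functions on the compact open orbit $Q\backslash QH$, so it embeds in $C^\infty(Q\backslash G)$.  The latter is isomorphic to $\PS$, because $Q$ is conjugate to $P$.  We conclude by Proposition~\ref{P:embed}.
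\end{proof}

\section{Comparison of nilpotent orbital integrals}\label{S:orbital}

In this section and the next, $F$ has characteristic zero.  Fix $o\in\buil$ and let $L=\g_{o,0}$ be the corresponding Moy--Prasad lattice.  The only property of $L$ that we use is that it is the sum of its intersections with the weight spaces of any maximal split torus whose apartment contains $o$.

\begin{proposition}\label{P:compare}
There is a constant $A$ such that for all nilpotent orbits $\orb\leq\orb'$ and all $X\in\g$,
$$
\mu_\orb(X+L)\leq A\,\mu_{\orb'}(X+L).
$$
\end{proposition}

The proof uses two lemmas.  For an $F$-rational cocharacter $\lambda$ of $G$, write $\g=\bigoplus_i\g_i$ for the corresponding grading, and $\g_{\geq j}=\bigoplus_{i\geq j}\g_i$.

\begin{lemma}\label{L:cochar}
For each nonzero nilpotent $Y\in\g$ there is an $F$-rational cocharacter $\lambda$ such that
$$
Y\in\g_{\geq2},\qquad\g_{\geq1}\subset[\g,Y],\qquad L=\bigoplus_i(L\cap\g_i).
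$$
\end{lemma}

\begin{proof}
The cocharacter $\lambda_0$ of a Jacobson--Morozov triple through $Y$ has the first two properties.  Let $Q$ be the parabolic subgroup with Lie algebra $\g_{\geq0}$.  By the Iwasawa decomposition, $Q$ contains a maximal split torus $S$ of $G$ whose apartment contains $o$.  All maximal split tori of $Q$ are conjugate under $Q$, so some $Q$-conjugate $\lambda$ of $\lambda_0$ takes values in $S$.  It has the third property.  It retains the first two, since $Q$ preserves each $\g_{\geq j}$.
\end{proof}

The next lemma is Howe's descent (\cite{Howe74}, \cite[Part II]{HC99}), stated so as to exhibit the sign of the coefficients.

\begin{lemma}\label{L:descent}
There is an integer $n_0\geq0$ with the following property.  Let $n>n_0$ and let $X\in\varpi^{-n}L\setminus\varpi^{-n+1}L$ be nilpotent.  Then there exist $c>0$ and $X_1,\dots,X_s\in\varpi^{-n+1}L$ such that, for every $G$-invariant Radon measure $\mu$ on $\g$,
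\begin{equation}\label{E:descent}
\mu(X+L)=c\sum_{j=1}^s\mu(X_j+L).
\end{equation}
\end{lemma}

\begin{proof}
The set of nilpotent elements of $L\setminus\varpi L$ is compact.  It therefore suffices to fix an element $Y$ of this set, and to find $k$ such that the conclusion holds for all large $n$ and all $X\in\varpi^{-n}(Y+\varpi^kL)$.

Take $\lambda$ as in Lemma~\ref{L:cochar}, and set $L_i=L\cap\g_i$ and $a=\Ad(\lambda(\varpi))$.  Then $a$ acts on $\g_i$ by $\varpi^i$.  Define
$$
L^+=\bigoplus_{i\geq1}\varpi^{-i}L_i\qquad\text{and}\qquad M=L+L^+=L+a^{-1}L.
$$
Since $L^+\subset[\g,Y]$, there is a lattice $L'$ with $L^+\subset[L',Y]$.  Choose $k$ so large that
$$
\varpi^k[L',L]\subset L\qquad\text{and}\qquad\varpi^kaL\subset\varpi L.
$$

Let $X\in\varpi^{-n}(Y+\varpi^kL)$ and $T\in L^+$, and write $T=[T',Y]$ with $T'\in L'$.  For $n$ large, independently of $X$ and $T'$, the element $g=\exp(\varpi^nT')$ is defined and preserves $L$, and
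$$
\frac{\varpi^{n(j-1)}}{j!}\,\ad(T')^jL\subset L\qquad\text{for all }j\geq2.
$$
Indeed, $\ad(T')$ is bounded for $T'\in L'$, and the valuation of $j!$ grows at most linearly in $j$.  Since $\varpi^nX\in Y+\varpi^kL\subset L$, we obtain
$$
\Ad(g)X\in X+[T',\varpi^nX]+L=X+T+L.
$$
Thus all the cosets of $L$ in $X+M$ are conjugate under $G$.  Consequently
$$
\mu(X+L)=[M:L]^{-1}\mu(X+M)=[M:L]^{-1}\mu(aX+aM).
$$
The lattice $aM=aL+L$ contains $L$, so $aX+aM$ is a finite disjoint union of cosets $X_j+L$.  Finally, $Y\in\bigoplus_{i\geq2}L_i$ gives $aY\in\varpi^2L$, whence $aX\in\varpi^{-n+1}L$ by the choice of $k$.  For large $n$ we also have $aM\subset\varpi^{-n+1}L$, so every $X_j$ lies in $\varpi^{-n+1}L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:compare}]
Let $\orb\leq\orb'$.  If $\mu_\orb(X+L)>0$, then the open set $X+L$ meets $\orb$.  It therefore meets $\orb'$, and so $\mu_{\orb'}(X+L)>0$.  As there are finitely many orbits, and finitely many cosets of $L$ in $\varpi^{-n_0}L$, we may choose $A$ so that the inequality holds on all of these cosets.

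We prove it for the cosets in $\varpi^{-n}L$, with the same $A$, by induction on $n\geq n_0$.  Consider a coset in $\varpi^{-n}L\setminus\varpi^{-n+1}L$, with $n>n_0$.  If it contains no nilpotent element, then both sides vanish.  Otherwise we may take its representative $X$ to be nilpotent.  Then \eqref{E:descent} holds for $\mu_\orb$ and $\mu_{\orb'}$, with the same $X_j$ and the same $c>0$, and we apply the inductive hypothesis to each term.
\end{proof}

Combining Proposition~\ref{P:compare} with \eqref{E:homog}, we find that for all $\orb<\orb'$, all $n\geq0$ and all $X\in\g$,
\begin{equation}\label{E:gain}
\mu_\orb(X+\varpi^{-2n}L)\leq A\,q^{-n}\mu_{\orb'}(X+\varpi^{-2n}L).
\end{equation}

\section{The case of characteristic zero}\label{S:zero}

Call a virtual representation $\Pi$ \emph{locally effective} if there is a compact open subgroup $K$ such that $m(\tau,\Pi)\geq0$ for all irreducible representations $\tau$ of $K$.  The same then holds for every open subgroup of $K$.

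\begin{theorem}\label{T:effective}
A virtual representation $\Pi$ is locally effective if and only if $c_\orb(\Pi)>0$ for each leading orbit $\orb$ of $\Pi$.
\end{theorem}

\begin{proof}
Set $\Lambda_n=\varpi^{2n}L^\perp$, so that $\Lambda_n^\perp=\varpi^{-2n}L$.  Take $n$ large enough that \eqref{E:kirillov} holds for $K_n=\exp(\Lambda_n)$ and that \eqref{E:LCE} holds on $\Lambda_n$.

Let $\mathbf{t}\leftrightarrow\Omega$ be as in \eqref{E:kirillov}.  Let $f$ be the complex conjugate of the function \eqref{E:kirillov} on $\Lambda_n$, divided by the volume of $\Lambda_n$ and extended by zero.  Then $f\circ\log$ acts as the projection onto the sum of the isotypic components of the $\tau\in\mathbf{t}$, and $\widehat{f}$ is the characteristic function of the preimage of $\Omega$ in $\g$.  Since $K'\subset G$, the multiplicity $m(\tau,\Pi)$ is constant on $\mathbf{t}$, and the measure $\mu_\orb$ takes the same value on each coset in $\Omega$.  So \eqref{E:LCE} yields, for $\tau\in\mathbf{t}$ and any coset $C\in\Omega$,
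\begin{equation}\label{E:mult}
m(\tau,\Pi)=\frac{|\Omega|}{|\mathbf{t}|\dim\tau}\sum_\orb c_\orb(\Pi)\,\mu_\orb(C).
\end{equation}
Every irreducible representation $\tau$ of $K_n$, and every coset $C$ of $\varpi^{-2n}L$, appears in such a formula.

Suppose that the leading coefficients are positive, and let $s$ be the number of nilpotent orbits.  For each orbit $\orb$ in the support of $\Pi$ that is not leading, choose a leading orbit $\orb'>\orb$.  By \eqref{E:gain}, once $n$ is large we have
$$
|c_\orb(\Pi)|\,\mu_\orb(C)\leq s^{-1}c_{\orb'}(\Pi)\,\mu_{\orb'}(C)
$$
simultaneously for all cosets $C$ of $\varpi^{-2n}L$.  Thus in \eqref{E:mult} the sum of the remaining terms is bounded in absolute value by the sum of the leading terms.  Hence $m(\tau,\Pi)\geq0$ for all irreducible representations $\tau$ of $K_n$.

Conversely, suppose that $\Pi$ is locally effective, and take $n$ so large that its multiplicities on $K_n$ are nonnegative.  Let $\orb$ be a leading orbit and $X\in\orb$.  Then $X$ is not in the closure of any other orbit of the support, so for large $j$ the coset $X+\varpi^{2j}L$ meets none of them.  Nilpotent orbits are stable under multiplication by squares, so the coset
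$$
C=\varpi^{-2(n+j)}X+\varpi^{-2n}L
$$
meets $\orb$ and no other orbit of the support.  For this coset, \eqref{E:mult} expresses the nonzero number $c_\orb(\Pi)$ as a positive multiple of some $m(\tau,\Pi)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:order}]
Part (a) is Theorem~\ref{T:effective} applied to $\pi'-\pi$.  For (b), note first that by the same theorem the leading coefficients of $\pi$ and of $\pi'$ are positive.

Suppose $\WF(\pi)\subset\WF(\pi')$.  If $\orb$ is a leading orbit of $\pi'$, then either $c_\orb(\pi)=0$ or $\orb$ is a leading orbit of $\pi$; in both cases $c_\orb(\pi)$ is real.  Choose $m$ with $m>c_\orb(\pi)/c_\orb(\pi')$ for all such $\orb$.  The support of $m\pi'-\pi$ lies in $\WF(\pi')$.  Its leading orbits are therefore those of $\pi'$, and they have positive coefficients.  Hence $\pi\leq_Km\pi'$ for some $K$.

If instead $\WF(\pi)\not\subset\WF(\pi')$, then some leading orbit $\orb$ of $\pi$ lies outside $\WF(\pi')$.  For every $m$, it is a leading orbit of $m\pi'-\pi$, with coefficient $-c_\orb(\pi)<0$.  Hence $m\pi'-\pi$ is not locally effective.
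\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(b)]
Since $G$ is quasi-split, each nilpotent element of $\g$ lies in the nilradical of a Borel subalgebra defined over $F$, in which the regular nilpotent elements are dense.  So every nilpotent orbit lies in the closure of a regular one.  By \eqref{E:whit}, we have $c_\orb(2\PS-\pi)\geq1$ for each regular orbit $\orb$.  Thus the regular orbits are exactly the leading orbits of $2\PS-\pi$, and Theorem~\ref{T:effective} applies.
\end{proof}

The same argument shows that one copy of $\PS$ suffices if $\pi$ is not generic for any Whittaker datum.  For a generic representation, the orbits below the regular ones can decide the matter, as the next section shows.

\section{The case of $\SU(3)$}\label{S:su3}

Suppose that $p\neq2$, let $E/F$ be the unramified quadratic extension, with maximal ideal $\mathcal{P}_E$, and let $G$ be the corresponding quasi-split group $\SU(3)$.  Its building is a tree, in which the hyperspecial vertices have valence $q^3+1$ and the others have valence $q+1$.  Let $o$ be a hyperspecial vertex, and write $G_o$ for its stabilizer and $K_n=G_{o,n}$ for $n\geq1$.  Then $G_o/K_1\cong\SU(3,\mathbb{F}_q)$.

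This finite group has an anisotropic torus of order $q^2-q+1$, which has characters in general position since $q\geq3$.  Let $\rho$ be the Deligne--Lusztig cuspidal representation attached to one of them.  It has dimension $(q+1)(q^2-1)$, and it occurs exactly once in each Gel'fand--Graev representation \cite{DL,DM}.  Let $\mathsf{U}$ be a maximal unipotent subgroup of $\SU(3,\mathbb{F}_q)$, and $\mathsf{C}$ its centre, of order $q$.  All $q^2-1$ nontrivial characters of $\mathsf{U}/\mathsf{C}$ are nondegenerate, so
$$
\dim\rho^{\mathsf{C}}=q^2-1\qquad\text{and}\qquad\rho^{\mathsf{U}}=0.
$$
The representation $\pi$ compactly induced from the inflation of $\rho$ to $G_o$ is irreducible and supercuspidal \cite{MP96}.

\begin{proposition}\label{P:su3}
For every $j\geq0$ and $n=2j+1$, we have
$$
\dim\pi^{K_n}-\dim\PS^{K_n}=(q+1)(q-2)+\frac{(q^3+1)(q-1)(q^{4j}-1)}{q^2+1}>0.
$$
\end{proposition}

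\begin{proof}
The dimension of $\PS^{K_n}$ is the number of points of the flag variety over $\RR/\varpi^n\RR$, namely $(q^3+1)q^{6j}$.

For $k\geq1$, there are $N_k=(q^3+1)q^{4k-3}$ vertices at distance $2k$ edges from $o$.  The group $G_o$ permutes them transitively and normalizes $K_n$.  Write the elements of $N^-$ as $u(a,b)$, with $a,b\in E$ and $b+\bar{b}+a\bar{a}=0$.  Then $K_n\cap N^-$ is defined by $a,b\in\mathcal{P}_E^n$.

Let $x$ be the vertex at distance $2k$ in the positive direction of the standard apartment.  Its stabilizer in $N^-$ is defined by $a\in\mathcal{P}_E^k$ and $b\in\mathcal{P}_E^{2k}$, and it maps onto a maximal unipotent subgroup $\mathsf{U}$ of $G_x/G_{x,0+}$ by reduction of $(\varpi^{-k}a,\varpi^{-2k}b)$.  Since $K_n\cap ZN\subset G_{x,0+}$, we obtain three cases from (F2).
\begin{itemize}
\item If $2k<n$, then $K_n$ fixes $x$ and has trivial image in $G_x/G_{x,0+}$.
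\item If $k<n\leq2k$, then the $K_n$-orbit of $x$ has $q^{2k-n}$ elements, and $K_n\cap G_x$ has image $\mathsf{C}$.
\item If $k\geq n$, then $K_n\cap G_x$ has image $\mathsf{U}$.
\end{itemize}
Mackey's formula now gives
\begin{align*}
\dim\pi^{K_n}&=(q+1)(q^2-1)\Bigl(1+\sum_{k=1}^jN_k\Bigr)+(q^2-1)\sum_{k=j+1}^{2j}N_k\,q^{n-2k}\\
&=(q+1)(q^2-1)+(q^3+1)\,\frac{q(q+1)(q^{4j}-1)}{q^2+1}+(q^3+1)(q^{6j}-q^{4j}).
\end{align*}
Subtracting $(q^3+1)q^{6j}$ yields the stated formula.
\end{proof}

Every compact open subgroup contains $K_n$ for some odd $n$, so Proposition~\ref{P:su3} proves Theorem~\ref{T:main}(c).

\section{Applications}\label{S:apps}

\subsection{Multiplicities of $K$-types}
For a real group, the subquotient theorem bounds the multiplicity of a $K$-type in terms of its restriction to a minimal parabolic subgroup.  We obtain a bound of the same form over any nonarchimedean local field.

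\begin{corollary}
Let $\pi$ be a representation of $G$ of finite length, and let $K_0$ be a special maximal compact subgroup with $G=PK_0$.  There exist an open subgroup $K$ of $K_0$ and a constant $c$ such that, for every irreducible representation $\tau$ of $K_0$,
$$
m(\tau,\pi)\leq c\,\dim\tau^{K\cap P}.
$$
\end{corollary}

\begin{proof}
By Theorem~\ref{T:explicit}, we have $\pi\leq_Km\PS$ for some $m$ and some open normal subgroup $K$ of $K_0$.  Choose representatives $g\in K_0$ for $P\backslash G/K$.  Then
$$
m(\tau,\pi)\leq m\dim\Hom_K(\tau,\PS)=m\sum_g\dim\tau^{K\cap g^{-1}Pg}=m\,|P\backslash G/K|\,\dim\tau^{K\cap P},
$$
since $K\cap g^{-1}Pg=g^{-1}(K\cap P)g$.
\end{proof}

\subsection{Fixed vectors under arbitrary small subgroups}
The local character expansion computes $\dim\pi^J$ asymptotically when $J$ runs through the groups $\exp(\varpi^{2n}\Lambda)$ for one lattice $\Lambda$.  Our results give asymptotics that are uniform in the shape of $J$.

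\begin{corollary}
Suppose $F$ has characteristic zero.  Let $\pi,\pi'$ be representations of finite length having the same leading orbits and the same leading coefficients.  For each $\epsilon>0$ there is a compact open subgroup $K$ such that, for all open subgroups $J$ of $K$,
$$
(1+\epsilon)^{-1}\dim(\pi')^J\leq\dim\pi^J\leq(1+\epsilon)\dim(\pi')^J.
$$
In particular, if $G$ is quasi-split and $\pi$ is irreducible and generic for every Whittaker datum, then
$$
\frac{\dim\pi^J}{|P\backslash G/J|}\longrightarrow1
$$
as the compact open subgroup $J$ shrinks to the identity in any manner.
\end{corollary}

\begin{proof}
Choose an integer $k\geq1/\epsilon$.  The virtual representations $(k+1)\pi'-k\pi$ and $(k+1)\pi-k\pi'$ have the same leading orbits and leading coefficients as $\pi$.  By Theorem~\ref{T:effective}, both are locally effective.  Taking $J$-fixed vectors gives the inequalities.  The last statement is the case $\pi'=\PS$, by \eqref{E:whit} and the discussion preceding it.
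\end{proof}

\end{document}
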